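# A general symmetric tensor is determined by its E-eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a real symmetric matrix determine it up to an orthogonal transformation. We decide when the same holds for a general symmetric tensor of order $d\ge3$ and dimension $n\ge 2$. It holds exactly when $n\ge3$ and $(n,d)\ne(3,3)$. In these cases the coefficients of the E-characteristic polynomial generate the whole field of rational orthogonal invariants. For fixed $d$ and large $n$, any $(2+o(1))n^d/d!$ of the exponentially many eigenvalues already determine the tensor, and this number is optimal up to a factor of two.

## 1. Introduction

Let $S=\bigoplus S_j=\mathbb C[x_1,\dots,x_n]$ and $q=x\cdot x=\sum x_i^2$, and assume $n\ge2$, $d\ge3$. We identify a symmetric tensor of order $d$ with a form $f\in S_d$ and put $F=\frac1d\nabla f$. Following Qi [19, 20] and Lim [17], $\lambda$ is an *E-eigenvalue* of $f$ if
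$$F(u)=\lambda u,\qquad q(u)=1$$
for some $u\in\mathbb C^n$. Equivalently, $\lambda$ is a critical value of $f$ on the complex sphere $q=1$. We say "eigenvalue" for short. Put
$$N=\frac{(d-1)^n-1}{d-2},\qquad D=\binom{n+d-1}{d}-\binom n2 .$$
The number $D$ is the dimension of the space of forms modulo $O_n(\mathbb C)$. A general form, meaning one outside a proper algebraic subset, has $N$ eigenlines [5]. Each gives one eigenvalue if $d$ is even. If $d$ is odd, each gives a pair $\pm\lambda$, which we count once.

### Previous results

Qi [19, 20] introduced the E-characteristic polynomial $\psi_f$. Its roots are exactly the eigenvalues whenever $F$ has no nontrivial zero. Li, Qi and Zhang [16] proved that its coefficients are orthogonal invariants. They also computed its constant term and, for $n=2$, its leading coefficient. Sodomaco [22] found the leading coefficient for all $n$, and Hu and Qi [14] studied dependence among the coefficients.

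These results leave open how much of the tensor the invariants capture. The closest results I know concern other data.

- Reconstruction of a tensor from its eigen*vectors* is studied in [1, 3, 25].
- For Qi's other characteristic polynomial, which is not orthogonally invariant, finiteness of the fibres is proved in [10] for binary forms and ternary cubics.
- Generators of the field of orthogonal invariants, unrelated to the spectrum, have been constructed by slice methods for even $d$ [4, 11]; see also [15].

### New results

A collection of eigenvalues of $f$ *determines* $f$ if every $f'\in S_d$ having these numbers among its eigenvalues lies in the $O_n(\mathbb C)$-orbit of $f$. No genericity is assumed of $f'$. Real forms in one $O_n(\mathbb C)$-orbit lie in one $O_n(\mathbb R)$-orbit, because polynomial invariants separate the orbits of a compact group.

**Theorem 1.** *The eigenvalues of a general $f\in S_d$ determine $f$ if and only if $N>D$, that is, if and only if $n\ge3$ and $(n,d)\neq(3,3)$.*

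**Corollary 2.** *If $N>D$, the ratios of the coefficients of $\psi_f$ generate the field $\mathbb C(S_d)^{O_n}$.*

**Theorem 3.** *Let $f\in S_d$ be general.*

*(a) No $D$ of its eigenvalues determine $f$.*

*(b) If $N>D$, and $d$ is even or $d=3$, then any $\min(N,2D)$ of its eigenvalues determine $f$.*

*(c) Fix $d\ge3$ and $\varepsilon>0$. If $n$ is large enough, any $\lceil(2+\varepsilon)D\rceil$ of its eigenvalues determine $f$.*

Since the eigenvalues may be chosen freely, real ones suffice when there are enough of them.

**Corollary 4.** *Fix $d\ge3$ and $\varepsilon>0$. Let $f=\sum a_{i_1\dots i_d}x_{i_1}\cdots x_{i_d}$, with independent standard real Gaussian coefficients. With probability tending to $1$ as $n\to\infty$, the $\lceil(2+\varepsilon)D\rceil$ lowest critical values of $f$ on the real unit sphere determine $f$.*

The word "general" cannot be dropped from Theorem 1. Two inequivalent binary forms with the same eigenvalues keep both properties when regarded as forms in $n$ variables. We do not treat nonsymmetric tensors, and we do not know whether $D+1$ eigenvalues always suffice.

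The strategy is modelled on generic Torelli theorems [6]. The spectra of all forms sweep out a variety. Its tangent space at the spectrum of $f$ consists of the values of all degree $d$ forms at the eigenvectors of $f$. From this space we recover the values of the forms of some smaller degree, and from those the eigenvectors themselves. For $(n,d)=(3,4)$ and $(4,3)$ the variety is a hypersurface, and we also need its second fundamental form.

## 2. Functions on the eigenvectors

Put $e=d-2$ and $\sigma=(n-1)e$. Suppose $F$ has no nontrivial zero. Then $F_1,\dots,F_n$ is a regular sequence, and $J=S/(F_1,\dots,F_n)$ has Hilbert series $(1+t+\dots+t^e)^n$. The affine scheme $X=\{F(x)=x\}$ has length $(d-1)^n=1+eN$. Its coordinate ring, filtered by degree, has associated graded ring $J$.

Call $f$ *good* if, in addition, $X$ is reduced and $q\neq0$ on $X\setminus\{0\}$. This is an open condition, satisfied by $\sum a_ix_i^d$ for general $a_i$.

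A good form has $N$ eigenlines. Choose unit vectors $u_1,\dots,u_N$ on them, with eigenvalues $\lambda_i=f(u_i)\ne0$. The nonzero points of $X$ are the $su_i$ with $s^e\lambda_i=1$. Let $F_x$ be the symmetric Jacobian matrix of $F$, and put
$$H_i=(F_x(u_i)-\lambda_i)|_{u_i^\perp}.$$
This is $1/d$ times the Hessian of $f$ on the sphere. Since $F_x(u_i)u_i=(d-1)\lambda_iu_i$, the Jacobian determinant of $F(x)-x$ at $su_i$ is
$$\operatorname{Jac}(su_i)=e\,s^\sigma\det H_i. \tag{1}$$
So $H_i$ is invertible, and $u_i,\lambda_i$ depend holomorphically on $f$. Differentiating the eigenvector equation in a direction $g\in S_d$ gives
$$\partial_g\lambda_i=g(u_i),\qquad \partial_gu_i=-\tfrac1dH_i^{-1}\nabla^tg(u_i), \tag{2}$$
where $\nabla^t$ is the component of the gradient tangent to the sphere.

Regard $\mathbb C^N$ as an algebra under coordinatewise multiplication. It contains $\lambda=(\lambda_i)$ and carries the nondegenerate symmetric form
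$$\langle a,b\rangle=\sum_i\frac{a_ib_i}{\det H_i}.$$
A product of subspaces means the span of the products. Define
$$C_j=\{(g(u_i))_i: g\in S_j\},\qquad T=C_d .$$
We often use the same letter for a form and its vector of values. Put $\widetilde C_k=C_k+\mathbb C\lambda^{k/e}$ if $e\mid k$, and $\widetilde C_k=C_k$ otherwise.

**Lemma 5.** *Let $f$ be good.*

*(a) The ideal of the eigenlines is generated by the minors $x_aF_b-x_bF_a$, which are linearly independent. Thus $C_j\cong S_j$ for $j<d$, and $\dim T=D$.*

*(b) We have $C_iC_j=C_{i+j}$ and $C_j\subset C_{j+2}$. For $j\ge1$ we have $\lambda C_j\subset C_{j+e}$, and evaluation induces $J_{j+e}\cong C_{j+e}/\lambda C_j$.*

*(c) If $0<k\le\sigma$ and $e\mid k$, then $\lambda^{k/e}\notin C_k$. For $1\le j\le\sigma$ we have $C_j^\perp=\widetilde C_{\sigma-j}$.*

Part (a) is known; compare [3, 7].

*Proof.* (a) The minors generate an ideal of the expected codimension $n-1$, so it is Cohen–Macaulay by Eagon–Northcott [9]. It is generically reduced because the $H_i$ are invertible, so it is radical. The regular sequence $F$ has no syzygies with coefficients of degree less than $d-1$. Hence $x^{\mathsf T}BF=0$, for a constant skew matrix $B$, forces $B=0$.

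(b) The first claim is clear, and the second follows by multiplying by $q$. The degree $j+e$ part of the ideal $(F)$ evaluates onto $\lambda C_1C_{j-1}=\lambda C_j$. By (a), it contains the kernel of evaluation.

(c) The Euler–Jacobi formula [12, Ch. 5] states that $\sum_{p\in X}g(p)/\operatorname{Jac}(p)=0$ whenever $\deg g<ne$. If $g\in S_k$ had values $\lambda^{k/e}$, then $1-g$ would vanish at every point of $X$ except $0$, contradicting the formula.

Now let $k=\sigma-j$. Apply the formula to forms of degree $\sigma$ and, if $e\mid j$, to forms of degree $j$. By (1), this gives $\langle C_j,\widetilde C_k\rangle=0$. By (b) and the first assertion,
$$\dim C_j=\sum_{1\le i\le j,\ i\equiv j}\dim J_i,\qquad \dim\widetilde C_k=\sum_{0\le i\le k,\ i\equiv k}\dim J_i,$$
with congruences modulo $e$. Since $\dim J_i=\dim J_{ne-i}$, these dimensions add up to $\sum_{i\ge1,\ i\equiv j}\dim J_i$. This sum is $N$, because the Hilbert series takes the value $1+eN$ at $1$ and the value $1$ at the other $e$-th roots of unity. ∎

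The inequality $\sigma\ge d$ is equivalent to $(n-2)(d-2)\ge2$. When it holds, $N-D=\dim\widetilde C_{\sigma-d}>0$. Otherwise either $n=2$ and $N=D=d$, or $(n,d)=(3,3)$ and $N=D=7$. This proves the numerical equivalence in Theorem 1.

From now on, $m=1$ if $d$ is even and $m=2$ if $d$ is odd.

**Lemma 6.** *Let $f$ be general.*

*(a) Multiplication by $q^k$ is injective on $J_j$ if $2j+2k\le ne$.*

*(b) If $\sigma\ge(m+1)d$, then $C_2=T^m\cap\lambda^{-1}T$.*

*(c) If $d=3$ and $n\ge7$, then $C_1=T\cap\lambda^{-2}T$.*

*Proof.* Put $\ell=\sum x_i$. By Stanley's theorem [23], multiplication by $\ell^r$ is injective on the degree $j$ part of $S/(x_1^{d-1},\dots,x_n^{d-1})$ if $2j+r\le ne$.

(a) Allow $q$ to be any quadratic form. Injectivity is an open, $GL_n$-invariant condition on pairs $(f,q)$ for which $F$ has no nontrivial zero. It holds for $(\sum x_i^d,\ell^2)$, hence for a general pair. A change of coordinates then makes $q$ standard.

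(b) The inclusion $\subset$ follows from Lemma 5(b). Conversely, suppose $g\in S_d$ has values in $\lambda T^m=\lambda C_{md}$. Define $k$ by $d+2k=md+e$. Lemma 5(b) gives $q^kg=0$ in $J$. By (a), $g=0$ in $J$, so $g\in\lambda C_2$.

(c) Again allow $q$ to vary, and let $R=S/(F-\frac12\nabla q)$. The steps $R_{\le j}$ of the degree filtration form vector bundles over the space of pairs in (a). We claim that, for a general pair,
$$g\in R_{\le3},\quad qg\in R_{\le3}\quad\Longrightarrow\quad g\in R_{\le1}. \tag{3}$$
The converse always holds. By semicontinuity, it suffices to check (3) for $(\sum x_i^3,\ell^2)$.

For this pair $x_i^2=\ell$ in $R$, and the squarefree monomials $x_A$ form a basis. Define operators
$$E_+x_A=\sum_{i\notin A}x_{A\cup\{i\}},\qquad E_-x_A=\sum_{i\in A}x_{A\setminus\{i\}}.$$
They generate the usual $\mathfrak{sl}_2$-action, with $[E_-,E_+]=n-2j$ in degree $j$. In particular, $E_+^r$ is injective in degree $j$ if $2j+r\le n$. Multiplication by $\ell$ satisfies $\ell=E_++\ell E_-$, so $\ell=E_+(1-E_-)^{-1}$.

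Write $(1-E_-)^{-1}g=h_0+h_1+h_2+h_3$ by degree. The components of $\ell^2g$ in degrees $5$ and $4$ vanish, which says
$$E_+^2h_3=0,\qquad E_+(E_+h_2+E_-E_+h_3)=0.$$
If $n\ge8$, these give $h_3=0$ and then $h_2=0$. If $n=7$, the first equation implies that $h_3$ is killed by $E_-$, so $E_-E_+h_3=h_3$. The second then gives $h_3=-E_+h_2$. Hence $E_+^3h_2=0$, and again $h_2=h_3=0$. This proves (3).

For standard $q$ we have $R=\mathbb C[X]$. Suppose cubics $g,h$ have values satisfying $h=\lambda^{-2}g$. The nonzero points of $X$ are $u_i/\lambda_i$, so $h=qg$ on $X$. By (3) and $g(0)=0$, the cubic $g$ agrees on $X$ with a linear form $l$. Then $h(u_i)=l(u_i)$, so $h\in C_1$. The other inclusion follows from Lemma 5(b). ∎

## 3. Colliding eigenvectors

**Lemma 7.** *There is a form $f_0$ whose gradient has no nontrivial zero, which has no isotropic eigenline, and which has exactly one degenerate eigenline. At a unit vector $u$ on that line, $f_0$ has an $A_2$ singularity on the sphere, and the Hessian kernel is spanned by a vector $v$ with $q(v)\ne0$.*

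*Proof.* Consider the triples $(f,u,[v])$ where $u$ is a critical point of $f$ on the sphere and $0\neq v\in u^\perp$ lies in the Hessian kernel. Forms of degree $d\ge3$ realize all $3$-jets at $u$. So these triples form a smooth irreducible variety of dimension $\dim S_d-1$. At a general triple the singularity is of type $A_2$ and $q(v)\ne0$. The projection to $S_d$ is therefore generically finite, with image dense in a hypersurface $\Delta$.

Differentiate the critical point equation and pair with $v$. This shows that every tangent vector satisfies $v\cdot\nabla\dot f(u)=0$. By generic smoothness, for every triple over a general point of $\Delta$, the conormal line of $\Delta$ is spanned by $u^{d-1}v\in\operatorname{Sym}^d\mathbb C^n$. Since $d\ge3$, this tensor determines the line $\mathbb Cu$. So there is only one degenerate nonisotropic eigenline.

A form whose gradient has a nontrivial zero lies on the dual variety of the $d$-th Veronese image of $\mathbb P^{n-1}$. A form with an isotropic eigenline lies on the dual of the image of $\{q=0\}$. By biduality, the conormals of these dual varieties are pure powers $y^d$. As $u^{d-1}v$ is not a pure power, neither contains $\Delta$. Take $f_0$ general in $\Delta$. ∎

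For $f$ near $f_0$, the versal unfolding of $A_2$ gives coordinates on the sphere near $u$, depending holomorphically on $f$, in which
$$f=a(f)+\tfrac13y_1^3-s(f)y_1+y_2^2+\dots+y_{n-1}^2. \tag{4}$$
At $f_0$ we have $\partial_ga=g(u)$, while $\partial_gs$ is a fixed nonzero multiple of $v\cdot\nabla g(u)$.

The next lemma uses Harris's monodromy method [13].

**Lemma 8.** *The variety of good forms with an ordering of their eigenlines is irreducible. Consequently, a constructible property of such ordered forms holds, for general $f$, either for every ordering or for none.*

*Proof.* Forms of degree $d\ge3$ realize arbitrary $1$-jets at two nonproportional unit vectors. Hence the forms with two marked nonproportional unit eigenvectors make up a vector bundle over an irreducible base. The monodromy on eigenlines is therefore $2$-transitive. By (4), a loop around $s=0$ acts as a transposition. So the monodromy is the full symmetric group. ∎

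For $I\subset\{1,\dots,N\}$, write $V|_I$ for the projection of $V\subset\mathbb C^N$ to $\mathbb C^I$. A general $f$ has the following properties, none of which depends on the signs of the $u_i$.

**(U1)** *The $\lambda_i^2$ are distinct.* Indeed, by (2) the differentials of the $\lambda_i$ are pairwise nonproportional.

**(U2)** *Let $V$ be one of $C_j$ $(j\le d)$, $T^m+\lambda^{-1}T$ or $T+\lambda^{-2}T$. Then $V\to V|_I$ is injective whenever $|I|\ge\dim V$.* Some set of $\dim V$ coordinates is independent on $V$, so by Lemma 8 every such set is.

**(U3)** *If $n\ge3$ and $|I|>D$, then $C_2|_I$ contains no nonconstant vector of $d$-th roots of unity.* There are only finitely many such vectors. If $C_2|_I$ contained one, by Lemma 8 it would contain all its permutations. These span a space of dimension at least $|I|-1\ge D>\dim S_2$, which is impossible.

### Proof of Theorem 3(a)

We use the classical threefold ramification of the critical value map along $\Delta$.

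As in Lemma 5(a), the minors for $f_0$ are independent and generate a saturated ideal. So the scheme they define imposes $D$ conditions on $S_d$. These conditions are spanned by the differentials of $s,a,\lambda_3,\dots,\lambda_N$, and the first two are independent. After renumbering, $s,a,\lambda_3,\dots,\lambda_D$ are part of a coordinate system at $f_0$.

Let $f'$ be obtained from a nearby $f$ by replacing the coordinate $s$ with $\omega s$, where $\omega$ is a primitive cube root of unity. The two critical values in (4) are $a\pm\frac23s^{3/2}$. Thus $f$ and $f'$ share $\lambda_1,\dots,\lambda_D$.

Let $u_1,u_2$ be the two critical points in (4). Since $q(v)\ne0$, the holomorphic function
$$\kappa(f)=q(u_1-u_2)=2-2\,u_1\cdot u_2$$
is $s$ times a unit. So $\kappa(f')/\kappa(f)\to\omega$ as $f\to f_0$.

Suppose $f$ satisfies (U1). An orthogonal equivalence between $f$ and $f'$ would match these two pairs of eigenlines and so preserve $(u_1\cdot u_2)^2$. As $u_1\cdot u_2$ is close to $1$, it would preserve $\kappa$. Hence the first $D$ eigenvalues fail to determine $f$ on a nonempty Euclidean open set. This failure is a constructible property, so Lemma 8 finishes the proof. ∎

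When $N=D$, this proves the negative half of Theorem 1. From now on we assume $N>D$.

## 4. Equal eigenvalues give equal tangent spaces

Fix a nonempty $O_n(\mathbb C)$-invariant Zariski open set $U$ of good forms satisfying Lemma 6 and (U1)–(U3). Primes denote objects attached to $f'$.

**Proposition 9.** *Let $f$ be general and $|I|\ge D$. Suppose $f'\in S_d$ has the $\lambda_i$, $i\in I$, among its eigenvalues. Then $f'\in U$. Choose the $u_i'$ so that $\lambda_i'=\lambda_i$ for $i\in I$. Then the maps $(\lambda_i)_{i\in I}$ near $f$ and $(\lambda'_i)_{i\in I}$ near $f'$ are submersions onto the same germ of a $D$-dimensional submanifold $Y\subset\mathbb C^I$. In particular, $T'|_I=T|_I$.*

*Proof.* Let $\Sigma$ be the variety of tuples $(g,(v_i)_{i\in I})$, where the $v_i$ are unit eigenvectors of $g\in S_d$. Define $\Lambda:\Sigma\to\mathbb C^I$ by $\Lambda=(g(v_i))_i$. Because the $v_i$ are critical points, the differential of $\Lambda$ on any tangent vector is $(\dot g(v_i))_i$.

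We first show that the part of $\Sigma$ over $S_d\setminus U$ has image of dimension less than $D$. Take an irreducible component of this part, and let $W\subsetneq S_d$ be the closure of its projection. Then $W$ is $SO_n$-stable. Let $t$ be the dimension of the stabilizer of a general $g\in W$. Evaluation at the $v_i$ kills $\mathfrak{so}_n\cdot g$, so the rank of $\Lambda$ at a general point of the component is at most
$$\dim W-\binom n2+t.$$
It suffices to show that $\dim W+t<\dim S_d$. This is clear if $t=0$.

A nonzero $\xi\in\mathfrak{so}_n$ is not scalar, so in some basis its $(1,2)$ entry is nonzero. Conjugating by $\operatorname{diag}(\tau,\tau^{-1},1,\dots,1)$ and rescaling degenerates $\xi$ to an elementary matrix. The latter acts on $S_d$ as $x_2\partial_1$, of rank $\dim S_{d-1}>\binom n2$. So $\xi$ acts with rank greater than $\binom n2$, and
$$\dim\{(\xi,g):0\ne\xi\in\mathfrak{so}_n,\ \xi g=0\}<\dim S_d .$$
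If $t>0$, the left side is at least $\dim W+t$. This proves the bound.

Let $\Sigma^\circ\subset\Sigma$ be the part where $g\in U$ and the $v_i$ lie on distinct lines. It is a finite covering of $U$. By (U2), $\Lambda$ has rank $D$ everywhere on it. Hence $Y=\overline{\Lambda(\Sigma^\circ)}$ has pure dimension $D$, and the preimage in $\Sigma^\circ$ of any variety of smaller dimension is nowhere dense.

For general $f$, therefore, every point of $\Sigma^\circ$ over $f$ maps to a smooth point of $Y$ that is not attained over $S_d\setminus U$. Thus $f'\in U$, and by (U1) the $u'_i$ lie on distinct lines. Both eigenvalue maps have rank $D$ and take values in $Y$, so both are submersions onto it. By (2), its tangent space equals both $T|_I$ and $T'|_I$. ∎

## 5. Recovering the tensor from forms of low degree

For subspaces of $\mathbb C^I$, write $V\approx V'$ if $V'=zV$ for some $z\in(\mathbb C^*)^I$.

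**Proposition 10.** *Let $f,f'\in U$ and $|I|>D$. Suppose that $\lambda_i'=\lambda_i$ for $i\in I$, that $T'|_I=T|_I$, and that $C'_\rho|_I\approx C_\rho|_I$. Assume either $1\le\rho<d/2$, or $\rho=d/2$ and $\rho$ is even. Then $f$ and $f'$ are orthogonally equivalent.*

*Proof.* By (U2), a form of degree at most $d$ that vanishes at the $u_i$, $i\in I$, vanishes at all $u_i$. The same holds for $f'$. By Lemma 5(a), there is then $\varphi\in GL(S_\rho)$ with
$$g(u_i')=z_i\,\varphi(g)(u_i)\qquad(g\in S_\rho,\ i\in I).$$

*Step 1: the transpose of $\varphi$ preserves the Veronese variety of point evaluations.*

This variety is cut out by the quadrics coming from identities $\sum g_\alpha h_\alpha=0$ with $g_\alpha,h_\alpha\in S_\rho$. For each such identity, $\sum\varphi(g_\alpha)\varphi(h_\alpha)$ vanishes at the $u_i$. If $2\rho<d$, it is zero, and Step 1 follows.

Now let $\rho=d/2=2k$. Choose general $a_1,a_2,a_3\in S_k$. Their six products are linearly independent, since $n\ge3$. So the values of the matrix
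$$M(x)=\big(\varphi(a_\alpha a_\beta)(x)\big)_{\alpha,\beta}$$
span all symmetric $3\times3$ matrices. For $i\in I$, the matrix $M(u_i)$ has rank at most one. By Lemma 5(a), the entries of its adjugate have the form
$$(\operatorname{adj}M)_{\alpha\beta}=x^{\mathsf T}B_{\alpha\beta}F,$$
with constant skew matrices $B_{\alpha\beta}=B_{\beta\alpha}$. Put $\Gamma(x,y)=(x^{\mathsf T}B_{\alpha\beta}\,y)_{\alpha,\beta}$.

Each entry of the trace-free part of $M(x)\Gamma(x,y)$ has the form $v(x)\cdot y$, where $\deg v=\rho+1\le d-1$. We have $v\cdot x=0$ by skewness, and $v\cdot F=0$ because $M\operatorname{adj}M$ is scalar. Since $F$ has only Koszul syzygies, $v=BF$ for a constant skew matrix $B$. Then $x^{\mathsf T}BF=0$, so $B=0$. Thus $M(x)\Gamma(x,y)$ is scalar for all $x$ and $y$.

Suppose $\operatorname{adj}M\ne0$. For general $x$, the matrix $M(x)$ has rank at least two, so the symmetric $\Gamma$ with $M(x)\Gamma$ scalar form a line. Hence the covectors $x^{\mathsf T}B_{\alpha\beta}$ are pairwise proportional for every $x$. Two pointwise proportional linear maps, one of rank at least two, are proportional. A nonzero skew matrix has rank at least two, so $B_{\alpha\beta}=\gamma_{\alpha\beta}B_0$ with $B_0\ne0$ and a constant matrix $\gamma\ne0$. Then $M(x)\gamma$ is scalar for all $x$. This is impossible, since the $M(x)$ span all symmetric matrices.

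So $\operatorname{adj}M=0$. As the $a_\alpha$ were general, for each $x$ the form $(a,b)\mapsto\varphi(ab)(x)$ on $S_k$ has rank at most one. Write it as $\theta(a)\theta(b)$. The functional $\theta$ satisfies the quadratic equations of the $k$-th Veronese variety, so it is a point evaluation. Hence so is $g\mapsto\varphi(g)(x)$. This completes Step 1.

*Step 2: the resulting projective transformation is orthogonal.*

An automorphism of the Veronese variety comes from an automorphism of $\mathbb P^{n-1}$. So there are $L\in GL_n$ and $c\in(\mathbb C^*)^I$ with $u_i'=c_iLu_i$. It follows that $c^d\,T|_I=T|_I$.

By (U2), any $D+1$ coordinates satisfy a linear relation on $T$ that is unique up to scale and has no zero coefficient. Multiplication by $c^d$ must preserve this relation up to scale, so $c^d$ is constant. Rescale $L$ so that one $c_i$ equals $1$. Then $c^d=1$.

Now $c^{-2}=(q(Lu_i))_i$ lies in $C_2|_I$, so (U3) gives $c^2=1$. The quadric $q\circ L-q$ vanishes at the $u_i$, so $L$ is orthogonal. Also $c_i=\pm1$, with $c_i=1$ if $d$ is odd. Hence each $u_i$, $i\in I$, is an eigenvector of $f'\circ L$ with eigenvalue $\lambda_i$. The gradient of $f'\circ L-f$ has degree $d-1$ and vanishes at these points. Therefore $f'\circ L=f$. ∎

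## 6. Proof of Theorem 1

Let $f$ be general, and suppose $f'$ has all the eigenvalues of $f$. By Proposition 9, $f'\in U$, $\lambda'=\lambda$ and $T'=T$. It remains to prove $C'_\rho\approx C_\rho$ for a value of $\rho$ allowed in Proposition 10. The following five cases cover all $(n,d)$ with $N>D$.

**Case A: $d$ is even and $\sigma\ge2d$, or $d\ge5$ is odd and $n\ge6$.** The even cases here are $n\ge5$, and $n=4$ with $d\ge6$. In all of Case A we have $\sigma\ge(m+1)d$, so Lemma 6(b) gives $C_2'=C_2$.

**Case B: $d=3$ and $n\ge7$.** Lemma 6(c) gives $C_1'=C_1$.

For the next two cases, note that the pairings for $f$ and $f'$ differ only by nonzero coordinate weights. So the relation $\approx$ is preserved by taking orthogonal complements for the respective pairings. It is also preserved by products.

**Case C: $n=3$ and $d\ge5$, or $n\in\{4,5\}$ and $d\ge5$ is odd.** Write $\sigma=kd+r$ with $k\ge1$ and $0\le r<d$. In these cases $d$ divides neither $2(n-1)$ nor $2(n-2)$, so $r\ne0,e$. Since $d<2e$, Lemma 5(c) gives $(T^k)^\perp=C_r$. Hence $C_r'\approx C_r$.

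If $r<d/2$, take $\rho=r$. The equality $r=d/2$ occurs only for $(n,d)=(3,8)$, where $\rho=4$ is allowed. If $r>d/2$, then $d-r<d/2<e$, and Lemma 5 gives
$$(C_r\,T^\perp)^\perp=C_{\sigma-d+r}^\perp=C_{d-r}.$$
Take $\rho=d-r$.

**Case D: $(n,d)=(5,3),(6,3),(4,4)$.** For positive multiples $a,b$ of $e$, Lemma 5(b) gives $\widetilde C_a\widetilde C_b=\widetilde C_{a+b}$. So Lemma 5(c) yields, in the three cases respectively,
$$C_1=\big((T^\perp)^3\big)^\perp,\qquad C_1=\big((T^\perp)^2\big)^\perp,\qquad C_2=\big((T^\perp)^2\big)^\perp .$$
Take $\rho=1,1,2$.

**Case E: $(n,d)=(3,4),(4,3)$.** Here $\sigma=d$. The germ $Y$ is a hypersurface with tangent space $T=1^\perp$ and conormal vector $w=(1/\det H_i)_i$.

For forms $g,h$ of any degrees, define $\{g,h\}\in\mathbb C^N$ by
$$\{g,h\}_i=\nabla^tg(u_i)\cdot H_i^{-1}\nabla^th(u_i).$$
This bracket is symmetric, and is unchanged if an argument is multiplied by $q$. For $g,h\in S_d$, equation (2) gives
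$$\Pi(g,h):=\langle\{g,h\},1\rangle=-d\sum_iw_i\,\partial_g\partial_h\lambda_i .$$

Let $\Phi$ be a local equation of $Y$ with differential $w$ at $\lambda$. Differentiating $\Phi(\lambda(f))=0$ twice shows that $\Pi$ is $d$ times the Hessian of $\Phi$ on $T$. Thus $\Pi$ is a well-defined form on $T$. Moreover, $Y$ determines the pair $(\Pi,\langle\ ,\ \rangle)$ up to one common nonzero factor. By Proposition 9, this pair is the same for $f$ and $f'$, up to that factor.

We need one identity. Let $j,k\ge1$, $g\in S_j$ and $h\in S_k$. Let $g^+\in S_{j+e}$ be any form with values $\lambda g$. Then
$$\{g^+,h\}\equiv\lambda\{g,h\}-k\,gh\pmod{C_{j+k-2}}. \tag{5}$$

To prove it, put $v_0=\frac1j\nabla g$. By Lemma 5(a), $g^+-v_0\cdot F=x^{\mathsf T}BF$ for a skew matrix $B$ of forms. The vector $v=v_0+B^{\mathsf T}x$ has degree $j-1$ and satisfies $v\cdot x=g$ and $v\cdot F=g^+$. Differentiating these two equations at $u_i$ gives
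$$\nabla g^+-\lambda_i\nabla g=(F_x-\lambda_i)v.$$
Hence $\{g^+,h\}-\lambda\{g,h\}$ is the vector of values of $v\cdot\nabla^th=v\cdot\nabla h-k\,gh$. This proves (5).

We now form a commutator of $\Pi$ with multiplication by a power of $\lambda$. This construction is suggested by the grading operator of a semisimple Frobenius manifold [8].

*The case $(3,4)$.* Here $N=13$. Put $T_1=T\cap\lambda^{-1}T$, and define on it the skew form
$$\Omega(g,h)=\Pi(\lambda g,h)-\Pi(g,\lambda h).$$
Take $g\in S_2$, and $h\in S_4$ with values in $T_1$. We can choose $h^+$ to be $q$ times a quartic. By (5), modulo $T$,
$$\{g^+,h\}\equiv\lambda\{g,h\}-4gh,\qquad \{g,h^+\}\equiv\lambda\{g,h\}-2gh .$$
Pairing the difference with $1$ gives $\Omega(g,h)=-2\langle g,h\rangle$. So $C_2$ is contained in
$$K=\{g\in T_1:\ \Omega(g,h)=-2\langle g,h\rangle\text{ for all }h\in T_1\}.$$
Since $\Omega$ is skew and $\langle\ ,\ \rangle$ is symmetric, $K$ is an isotropic subspace of $\mathbb C^{13}$. Thus $\dim K\le6=\dim C_2$, and $K=C_2$. The space $K$ is the same for $f$ and $f'$, so $C_2'=C_2$.

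*The case $(4,3)$.* Put $T_1=T\cap\lambda^{-2}T$, and define on it
$$\Omega(g,h)=\Pi(\lambda^2g,h)-\Pi(g,\lambda^2h).$$
Take $g\in S_1$, and $h\in S_3$ with values in $T_1$. Choose $h^{++}$ to be $q$ times a cubic. Applying (5) twice and using $\lambda C_2\subset T$, we get, modulo $T$,
$$\{g^{++},h\}\equiv\lambda^2\{g,h\}-6\lambda gh,\qquad\{g,h^{++}\}\equiv\lambda^2\{g,h\}-2\lambda gh .$$
So $C_1$ is contained in
$$K=\{g\in T_1:\ \Omega(g,h)=-4\langle\lambda g,h\rangle\text{ for all }h\in T_1\}.$$

Next we show that $\Omega$ vanishes on $P=T\cap\lambda^{-1}C_2\subset T_1$. Let cubics $g,h$ have values in $P$, and let quadrics $a,b$ have values $\lambda g,\lambda h$. Then $a^+$ is a cubic with values $\lambda^2g$, and we may take $h^+=qb$. By (5), modulo $T$,
$$\{a^+,h\}\equiv\lambda\{a,h\}-3ah,\qquad\{a,b\}\equiv\lambda\{a,h\}-2ah .$$
Therefore $\Pi(\lambda^2g,h)=\langle\{a,b\}-\lambda gh,1\rangle$. This is symmetric in $g$ and $h$, so $\Omega(g,h)=0$.

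Now let $g\in K$. Since $C_1\subset K$ and $\Omega$ is skew,
$$\lambda g\in C_1^\perp=C_2+\mathbb C\lambda^2.$$
We have $\lambda^2g\in T$ and $\lambda C_2\subset T$, while $\lambda^3\notin T$ by Lemma 5(c). So $\lambda g\in C_2$, that is, $g\in P$. Because $\Omega$ vanishes on $P$, the definition of $K$ now gives
$$\lambda g\in P^\perp=T^\perp+\lambda C_2^\perp=\mathbb C\cdot1+\lambda C_1+\mathbb C\lambda^2 .$$
Write $\lambda g=\alpha+\lambda l+\beta\lambda^2$ with $l\in C_1$. Since $\lambda^2\notin C_2$, we have $\beta=0$. If $\alpha\ne0$, then $1\in\lambda T$. By Lemma 5(b) this means $q^2=0$ in $J_4$, contradicting Lemma 6(a). Hence $g=l$, and $K=C_1$. The space $K$ is the same for $f$ and $f'$, so $C_1'=C_1$.

In every case Proposition 10 applies, and Theorem 1 is proved. ∎

**Proof of Corollary 2.** The ratios of the coefficients are rational invariants [16]. By Theorem 1 they separate the orbits in a nonempty open set. Rational invariants with this property generate the field of invariants [18, Lemma 2.1]. ∎

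## 7. Few eigenvalues suffice

Suppose $f$ is general and $f'$ has the $\lambda_i$, $i\in I$, among its eigenvalues, where $|I|>D$. Proposition 9 gives $f'\in U$ and $T'|_I=T|_I$.

In Case A, assume $|I|\ge\dim T^m+D$. By (U2), restriction to $I$ is injective on $T^m+\lambda^{-1}T$. It therefore commutes with the intersection in Lemma 6(b):
$$C_2|_I=(T|_I)^m\cap\lambda^{-1}(T|_I).$$
The same holds for $f'$, so Proposition 10 applies. In Case B, the same argument with Lemma 6(c) works when $|I|\ge2D$.

**Proof of Theorem 3(b).** For even $d$ we have $m=1$, so the argument just given covers Cases A and B when $N\ge2D$. When $N\le2D$, the assertion is Theorem 1. All the other formats satisfy $N\le 2D$. For $n=3$ we have $N=d^2-d+1$ and $2D=d^2+3d-4$. For $(4,3),(5,3),(6,3),(4,4)$, the pairs $(N,2D)$ are $(15,28),(31,50),(63,82),(40,58)$. ∎

**Proof of Theorem 3(c).** By (b), we may assume that $d\ge5$ is odd and $n\ge6$. Put $M=\dim S_d$. Suppose some $f'$ outside the orbit of $f$ shares exactly $k>D$ eigenvalues with $f$. Then $f'\in U$, and the argument for Case A gives
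$$k<\dim S_{2d}+D=O(n^{2d}).$$

By Lemma 8, for *every* $k$-element set $I$ there is a form in $U$ that has $\lambda_i$ as an eigenvalue exactly when $i\in I$. So the $N$ polynomials
$$g\longmapsto\psi_g(\lambda_i),\qquad g\in S_d,$$
exhibit at least $\binom Nk$ patterns of vanishing. By the resultant formula for $\psi$, each has degree at most $2n(d-1)^{n-1}\le2nN$ [16, §3].

Rónyai, Babai and Ganapathy [21] proved that $N$ polynomials of degree at most $\delta$ in $M$ variables have at most $\binom{N\delta+M}{M}$ patterns of vanishing. Therefore
$$(N/k)^k\le\binom Nk\le(2nN^2+1)^M .$$
We have $\log N\ge(n-1)\log(d-1)$ and $\log k=O(\log n)$. Taking logarithms gives $k\le(2+o(1))M$. Since $M=(1+o(1))D$, we get $k<(2+\varepsilon)D$ for large $n$. ∎

**Proof of Corollary 4.** The law of $f$ has a density, so $f$ is almost surely general. Let $Z_n(t)$ be the number of critical points on the real unit sphere with value below $t\sqrt n$. For $t$ in a suitable interval of negative numbers, $\mathbb EZ_n(t)$ grows exponentially [2], and $Z_n(t)/\mathbb EZ_n(t)\to1$ in probability [24, Corollary 2].

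By (U1), with probability tending to $1$ there are therefore exponentially many distinct negative critical values. Distinct negative values belong to distinct eigenlines. Theorem 3(c) applies to the lowest $\lceil(2+\varepsilon)D\rceil$ of them. ∎
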